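\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of the removal lemmas for\\
arithmetic progressions in symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Hązła's two removal lemmas for arithmetic
progressions in symmetric sets.

The first gives a polynomial bound for progressions of length $p$ in $\F_p^n$.
We derive it from the inversion formula for line sums in the plane $\F_p^2$,
and we no longer need $n$ to be large.

The second concerns progressions of length $q$ in $\Z_q^n$ with difference in
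$\{0,1\}^n$. We cut the coordinates into $q$ blocks and apply hypergraph removal
to the blocks themselves, without passing to a system of linear equations.
This argument extends to symmetric sets in every correlated space, a case that
Hązła left open.
\end{abstract}

\section{Introduction}

A basic question in the finite field model is how many arithmetic progressions
a set $S\subseteq\Z_q^n$ of density $\mu=|S|/q^n$ must contain. For
progressions of length three in $\F_3^n$, the solution of the capset problem
\cite{EG17} gives a proportion polynomial in $\mu$. Longer progressions, and
progressions with a restricted difference, are harder to count.

Hązła \cite{Haz20} treated both for \emph{symmetric} sets, that is, sets
invariant under permutations of the coordinates. His two main theorems are
removal lemmas, and we reprove both. Throughout, a random progression is
written as
\[
  X^{(j)}:=X+jD\;,\qquad j\in\Z_q\;,
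\]
where $X$ is uniform in $\Z_q^n$ and the difference $D$ is independent of $X$.

\begin{theorem}\label{thm:poly}
For every prime $p\ge3$ there is $C=C(p)$ such that the following holds for all
$n\ge1$ and $0<\mu<1$. Let $D$ be uniform in $\F_p^n$, and let
$S^{(j)}\subseteq\F_p^n$, $j\in\F_p$, be symmetric sets with
\[
  \Pr\big[X^{(j)}\in S^{(j)}\text{ for all }j\big]<\mu^C\;.
\]
Then this probability can be made zero by deleting from each $S^{(j)}$ a
symmetric set of density at most $\mu$.
\end{theorem}

In \cite{Haz20} this is proved for $n\ge n_0(p,\mu)$, and the restriction on
$n$ is pointed out there as a weakness. For the second theorem, call a
progression \emph{restricted} if its difference lies in $\{0,1\}^n$.

\begin{theorem}\label{thm:removal}
For every $q\ge3$ and $\mu>0$ there is $\delta=\delta(q,\mu)>0$ such that the
following holds for all $n\ge1$. Let $D$ be uniform in $\{0,1\}^n$, and let
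$S^{(j)}\subseteq\Z_q^n$, $j\in\Z_q$, be symmetric sets with
\[
  \Pr\big[X^{(j)}\in S^{(j)}\text{ for all }j\big]<\delta\;.
\]
Then this probability can be made zero by deleting from all the $S^{(j)}$ a
single symmetric set $S'$ of density at most $\mu$.
\end{theorem}

Constant progressions survive as long as the sets have a common element. Hence
a symmetric set of density $\mu$ contains at least a $(\mu/2p)^C$ fraction of
all progressions in the first setting, and at least a $\delta(q,\mu/2)$
fraction of the restricted ones in the second.

\subsection{Proof idea}

Membership of a word in a symmetric set depends only on its \emph{weight
tuple}, which records how often each letter occurs. The proofs in
\cite{Haz20} determine which arrangements of weight tuples come from
progressions, and estimate the probability of an arrangement by summing a
local limit theorem over the solutions of a linear system. For
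Theorem~\ref{thm:poly} this requires computing a right inverse, the kernel and
the integer solutions of that system. For Theorem~\ref{thm:removal} it leads to
a separate removal lemma for equations over $\Z_N^{q-1}$, proved by building a
hypergraph and counting its edge-disjoint simplices.

For Theorem~\ref{thm:poly} we keep the deletion rule of \cite{Haz20}, but treat
the difference as a $(p+1)$-st term of the progression. The $p+1$ weight tuples
are then the sums of one function on $\F_p^2$ along all lines. A one-line
formula recovers the function from these sums, and it replaces all the linear
algebra.

For Theorem~\ref{thm:removal} we take a different route. Cut the coordinates
into $q$ blocks and reveal $X^{(j)}$ on the $j$-th block, for every $j$. The
blocks remain independent, and $X^{(j)}$ no longer depends on the $j$-th one.
So a random progression is already a random simplex, and hypergraph removal
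applies as it stands, even to sets that are not symmetric. Symmetry is used
only afterwards, to turn deleted edges into deleted words. The equations
between weight tuples, the passage to $\Z_N$ and the removal lemma over
$\Z_N^{q-1}$ are not needed.

We use Stirling's formula, Hoeffding's inequality and, for
Theorem~\ref{thm:removal}, the same hypergraph removal lemma that
\cite{Haz20} uses. In particular, we do not improve the order of magnitude
of $\delta$.

\subsection{Correlated spaces}

A \emph{correlated space} is a distribution $\cP$ on $\Sigma^\ell$ with uniform
marginals, where $\Sigma$ is finite and $\ell\ge2$. It defines random words
$X^{(1)},\ldots,X^{(\ell)}\in\Sigma^n$ whose $n$ columns
$(X_i^{(1)},\ldots,X_i^{(\ell)})$ are independent with law $\cP$. Whether
Theorem~\ref{thm:removal} holds in every correlated space was left open in
\cite[Section~1.2]{Haz20}. Our proof uses almost nothing about progressions,
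and it gives a positive answer.

\begin{theorem}\label{thm:general}
For every correlated space $\cP$ and $\mu>0$ there is
$\delta=\delta(\cP,\mu)>0$ such that the following holds for all $n\ge1$. If
$S^{(1)},\ldots,S^{(\ell)}\subseteq\Sigma^n$ are symmetric and
$\Pr[X^{(j)}\in S^{(j)}\text{ for all }j]<\delta$, then this probability can be
made zero by deleting from all the $S^{(j)}$ a single symmetric set of density
at most $\mu$.
\end{theorem}

\subsection{Related works}

The closest work is \cite{Haz20}, which contains the only earlier proofs of
Theorems~\ref{thm:poly} and~\ref{thm:removal} that we know of. Counting in
correlated spaces, with one set $S^{(1)}=\cdots=S^{(\ell)}$ that need not be
symmetric, was studied by Hązła, Holenstein and Mossel \cite{HHM18}. For
$\ell=3$, Bhangale, Khot, Liu and Minzer \cite{BKLM26} handled spaces with no
embedding into $\Z$. Costa \cite{Cos26} recently handled all spaces with
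$\ell=3$ whose support contains the diagonal; his paper also describes related
results of Shahab and Manuja. These are counting statements for one set and
three steps. Costa's proof views the probability in question as the expected
triangle density of a random weighted tripartite graph and applies triangle
removal, so it is close in spirit to our Lemma~\ref{lem:cover}.

Several ingredients are borrowed. Encoding a progression as a simplex whose
$j$-th face determines the $j$-th term goes back to Frankl and R\"odl
\cite{FR02} and Solymosi \cite{Sol04}. Deleting an element when many of the
edges that represent it were deleted is the device of Král', Serra and Vena
\cite{KSV09} and Szegedy \cite{Sze10}, also used in \cite{Haz20}. Revealing one
of the correlated words in each coordinate resembles the dependency-breaking
step in parallel repetition \cite{Raz98,Hol09}. Formula~\eqref{eq:radon} is the
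classical inversion of the finite Radon transform \cite{Bol87,MF93}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:poly}
and~\ref{thm:removal} are proved in Sections~\ref{sec:poly}
and~\ref{sec:removal}, independently of each other.
Section~\ref{sec:general}, which neither proof needs, gives the extension to
correlated spaces.

\section{Preliminaries}\label{sec:prelim}

For $x\in\Sigma^n$ let $w_a(x):=|\{i:x_i=a\}|$ and
$w(x):=(w_a(x))_{a\in\Sigma}$. A \emph{weight tuple} over $\Sigma$ is any vector
of non-negative integers, indexed by $\Sigma$, with sum $n$. A pair of words
$(x,d)$ is regarded as one word with letters $(x_i,d_i)$.

Let $\nu$ be a distribution on $\Sigma$ with full support. It is always
uniform, except in Section~\ref{sec:general}. A weight tuple $w$, or a word
with that weight tuple, is \emph{$K$-balanced} if $|w_a-n\nu_a|\le K\sqrt n$
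for all $a$. Hoeffding's inequality \cite{Hoe63} says that a binomial variable
with $n$ trials deviates from its mean by at least $t$ with probability at most
$2e^{-2t^2/n}$.

\begin{lemma}\label{lem:mult}
Let $X$ have $n\ge1$ independent letters with law $\nu$, let $k=|\Sigma|$ and
let $K\ge1$. With implied constants depending only on $\nu$:
\begin{enumerate}
\item[(a)] $\Pr[X\text{ is not $K$-balanced}]\le2ke^{-2K^2}$.
\item[(b)] $\Pr[w(X)=w]=O(n^{-(k-1)/2})$ for every weight tuple $w$.
\item[(c)] $\Pr[w(X)=w]\ge e^{-O(K^2)}n^{-(k-1)/2}$ for every $K$-balanced
weight tuple $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Hoeffding's inequality and a union bound. Stirling's formula
$r!=\Theta(\sqrt{r+1}\,(r/e)^r)$, valid for all $r\ge0$, gives
\[
  \Pr[w(X)=w]=n!\prod_a\frac{\nu_a^{w_a}}{w_a!}
  =\Theta\left(\frac{\sqrt n\;e^{-H}}{\prod_a\sqrt{w_a+1}}\right),
  \qquad H:=\sum_{a:\,w_a>0}w_a\ln\frac{w_a}{n\nu_a}\;.
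\]
From $1-1/t\le\ln t\le t-1$ we get $0\le H\le\sum_a(w_a-n\nu_a)^2/(n\nu_a)$.
This proves (c), and it proves (b) when $w_a\ge n\nu_a/2$ for all $a$. For any
other $w$ the probability is $O(e^{-\Omega(n)})$ by Hoeffding's inequality.
\end{proof}

We use the hypergraph removal lemma of Gowers \cite{Gow07} and Nagle, R\"odl,
Schacht and Skokan \cite{NRS06,RS04} in its partite form
\cite[Theorem~1.13]{Tao06}. In the statement, $G_j$ is the set of edges that
miss the $j$-th vertex class, and $E_j$ is the set of deleted edges.

\begin{theorem}[Simplex removal]\label{thm:simplex}
For all $\ell\ge2$ and $\eps>0$ there is $\gamma>0$ with the following
property. Let $Y_1,\ldots,Y_\ell$ be independent, each uniform on a finite set,
and let $G_j$ be an event determined by $(Y_h)_{h\ne j}$. If
$\Pr[\bigcap_jG_j]\le\gamma$, then $\bigcap_jG_j\subseteq\bigcup_jE_j$ for some
events $E_j$, where $E_j$ is determined by $(Y_h)_{h\ne j}$ and
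$\Pr[E_j]\le\eps$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

Implied constants in this section depend only on $p$. If $\mu\ge1-1/p$, keep
only the words with coordinate sum $0$ in $S^{(0)}$ and $S^{(1)}$, and only
those with coordinate sum $1$ in $S^{(2)}$; no progression remains. So assume
$\mu<1-1/p$ and put $K:=\sqrt{\ln(4p/\mu)}$. Then $K\ge1$ and
$K^2=O(\ln(1/\mu))$.

Delete from each $S^{(j)}$ the words that are not $K$-balanced. Sort the
remaining words $x$ into at most $p^p$ classes according to $w(x)\bmod p$, and
delete the classes of density less than $\mu/(2p^p)$. The deleted set is
symmetric, and by Lemma~\ref{lem:mult}(a) its density is at most $\mu$.

Suppose that a progression $(x+jd)_{j\in\F_p}$ survives. It suffices to show
that
\begin{equation}\label{eq:goal}
  \Pr\big[X^{(j)}\in S^{(j)}\text{ for all }j\big]\ge e^{-O(K^2)}\;,
\end{equation}
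since this contradicts the hypothesis when $C$ is large. If $\sqrt n<2p^2K$,
the surviving progression alone contributes $p^{-2n}\ge e^{-O(K^2)}$. So assume
$\sqrt n\ge2p^2K$.

For $j\in\F_p$ let $R_j$ be the set of weight tuples in the class of $S^{(j)}$
that contains $x+jd$. By Lemma~\ref{lem:mult}(b),
$|R_j|=\Omega(\mu n^{(p-1)/2})$. Let $R_\infty$ be the set of all $K$-balanced
weight tuples congruent to $w(d)$ modulo $p$. Then
$|R_\infty|=\Omega(n^{(p-1)/2})$, because the first $p-1$ entries may be any
integers with the right residues within $\sqrt n/p$ of $n/p$.

Choose any $w^{(j)}\in R_j$ for each $j\in\F_p\cup\{\infty\}$, and define
\begin{equation}\label{eq:radon}
  m_{a,b}:=\frac1p\Big(w^{(\infty)}_b+\sum_{j\in\F_p}w^{(j)}_{a+jb}-n\Big)\;,
  \qquad(a,b)\in\F_p^2\;.
\end{equation}
This vector has three properties.
\begin{enumerate}
\item \emph{It is integral.} The $p+1$ lines through $(a,b)$ cover that point
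$p+1$ times and every other point once. So if we substitute $w(x+jd)$ for
$w^{(j)}$ and $w(d)$ for $w^{(\infty)}$, the bracket becomes
$p\cdot w_{(a,b)}(x,d)$. The substitution does not change the bracket modulo
$p$.
\item \emph{It is non-negative.} All the $w^{(j)}$ are $K$-balanced, so
$|m_{a,b}-n/p^2|\le2K\sqrt n\le n/p^2$.
\item \emph{Its line sums are the chosen tuples.} Each of the $p+1$ weights in
the bracket is constant on the lines of one direction, and sums to $n$ along
every other line. Hence $m$ sums to $w^{(j)}_c$ along the line $a+jb=c$, and to
$w^{(\infty)}_c$ along the line $b=c$.
\end{enumerate}
Thus $m$ is a $2K$-balanced weight tuple over $\F_p^2$, and different choices
give different $m$. If $w(X,D)=m$, then $w(X^{(j)})=w^{(j)}$ and so
$X^{(j)}\in S^{(j)}$ for all $j\in\F_p$. There are
$\Omega(\mu^pn^{(p^2-1)/2})$ choices, and by Lemma~\ref{lem:mult}(c) each
contributes probability at least $e^{-O(K^2)}n^{-(p^2-1)/2}$. Since
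$\mu\ge e^{-K^2}$, this proves~\eqref{eq:goal}.\qed

\section{Proof of Theorem~\ref{thm:removal}}\label{sec:removal}

Split $[n]$ into blocks $I_j$, $j\in\Z_q$, each of size at least
$\lfloor n/q\rfloor$. Let $Z$ be the word that agrees with $X^{(j)}$ on $I_j$
for every $j$. The map $(X,D)\mapsto(Z,D)$ is a bijection, so $Z$ and the $q$
restrictions $D_{I_j}$ are independent and uniform. On the block $I_h$ we have
$X^{(j)}=Z+(j-h)D$. Therefore $X^{(j)}$ is determined by
\[
  F_j:=\big(Z,\,(D_{I_h})_{h\ne j}\big)\;.
\]
Write $G$ for the event that $X^{(j)}\in S^{(j)}$ for all $j$.

\begin{lemma}\label{lem:cover}
For every $\eps>0$ there is $\delta_0=\delta_0(q,\eps)>0$ such that if
$\Pr[G]<\delta_0$, then $G\subseteq\bigcup_jE_j$ for some events $E_j$, where
$E_j$ is determined by $F_j$ and $\Pr[E_j]\le\eps$.
\end{lemma}

\begin{proof}
Take $\gamma$ from Theorem~\ref{thm:simplex} for $q$ and $\eps/2$, and let
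$\delta_0:=\gamma\eps/2$. For each $z$ with $\Pr[G\mid Z=z]\le\gamma$, define
the $E_j$ on $\{Z=z\}$ by applying Theorem~\ref{thm:simplex} to the variables
$D_{I_j}$ and the events $\{X^{(j)}\in S^{(j)}\}$. The other values of $Z$ have
total probability at most $\eps/2$ by Markov's inequality, and we include them
in every $E_j$.
\end{proof}

A progression with balanced terms may have an unbalanced difference, such as
$d=0$. The next lemma corrects this.

\begin{lemma}\label{lem:center}
Let $K\ge1$ and $\sqrt n\ge6qK$. If all terms of a restricted progression
$(x+jd)_j$ are $K$-balanced, then there is a $3K$-balanced weight tuple $m$
over $\Z_q\times\{0,1\}$ such that $w(X,D)=m$ implies $w(X^{(j)})=w(x+jd)$ for
all $j$.
\end{lemma}

\begin{proof}
Let $u_a$ and $v_a$ count the letters $(a,0)$ and $(a,1)$ in $(x,d)$. Then
$w_a(x+jd)=u_a+v_{a-j}$, so every sum $u_a+v_b$ is within $K\sqrt n$ of $n/q$.
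Add one integer to all the $u_a$ and subtract it from all the $v_b$, so that
$v_0$ becomes $\lfloor n/(2q)\rfloor$. The sums $u_a+v_b$ do not change. Now
each $u_a$ is within $K\sqrt n+1$ of $n/(2q)$, and hence each $v_b$ is within
$2K\sqrt n+1\le3K\sqrt n$ of $n/(2q)$. In particular all entries are
non-negative, and we take $m:=(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Fix $K\ge1$ with $2qe^{-2K^2}\le\mu/2$. Implied constants below depend only on
$q$ and $K$. Let $0<\eta\le\mu/(2q)$ be sufficiently small and $n_0$
sufficiently large in terms of $q$ and $K$, and put
$\delta:=\min\{\delta_0(q,\eta^2),(2q)^{-n_0}\}$. If $n\le n_0$, then
$\Pr[G]<\delta$ forces $G$ to be empty. So let $n>n_0$, and take the events
$E_j$ from Lemma~\ref{lem:cover}, with $\Pr[E_j]\le\eta^2$.

Let $S'$ consist of the words whose weight tuple $w$ is not $K$-balanced or
satisfies
\[
  \Pr\big[E_j\mid w(X^{(j)})=w\big]>\eta\qquad\text{for some }j\;.
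\]
This set is symmetric. Each $X^{(j)}$ is uniform, so by
Lemma~\ref{lem:mult}(a) and Markov's inequality the density of $S'$ is at most
$\mu/2+q\eta\le\mu$.

Suppose that a restricted progression survives the deletion of $S'$, and let
$w^{(j)}$ be the weight tuples of its terms. Take $m$ from
Lemma~\ref{lem:center} and let $A$ be the event $w(X,D)=m$. By
Lemma~\ref{lem:mult}(c),
\begin{equation}\label{eq:lower}
  \Pr[A]=\Omega\big(n^{-(2q-1)/2}\big)\;.
\end{equation}
The sets $S^{(j)}$ are symmetric, so $A\subseteq G$. Hence $A$ is covered by
the events $B_j:=E_j\cap\{w(X^{(j)})=w^{(j)}\}$. The event $B_j$ is determined
by $F_j$, and the definition of $S'$ together with Lemma~\ref{lem:mult}(b)
gives
\begin{equation}\label{eq:face}
  \Pr[B_j]\le\eta\Pr\big[w(X^{(j)})=w^{(j)}\big]
  =O\big(\eta\,n^{-(q-1)/2}\big)\;.
\end{equation}

Let $U$ be the event that every letter occurs at least $n/(2q^2)$ times in each
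block of $Z$. It is determined by $Z$, and it fails with probability
$e^{-\Omega(n)}$ by Hoeffding's inequality. Condition on a value of $F_j$ for
which $U$ holds. This fixes $(X,D)$ outside $I_j$ and leaves $D_{I_j}$ uniform.
For $A$ to occur, the letter $(a,0)$ must appear exactly $m_{a,0}$ times in
$(X,D)$. This prescribes, for each $a\in\Z_q$, the number of $i\in I_j$ with
$Z_i=a$ and $D_i=0$. These $q$ numbers are independent binomial variables with
$\Omega(n)$ fair trials each, so by Lemma~\ref{lem:mult}(b),
\begin{equation}\label{eq:anti}
  \Pr[A\mid F_j]=O\big(n^{-q/2}\big)\qquad\text{on }U\;.
\end{equation}
Since $U\cap B_j$ is determined by $F_j$, we can multiply \eqref{eq:face}
and~\eqref{eq:anti} to obtain
\[
  \Pr[A]\le\Pr[U^c]+\sum_j\Pr[A\cap U\cap B_j]
  \le e^{-\Omega(n)}+O\big(\eta\,n^{-(2q-1)/2}\big)\;.
\]
For $\eta$ small and $n_0$ large this contradicts~\eqref{eq:lower}.
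\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Let $q:=|\Sigma|$, let $\Gamma\subseteq\Sigma^\ell$ be the support of $\cP$,
and let $k:=|\Gamma|$. The word of columns $Y\in\Gamma^n$, whose letters have
law $\nu=\cP$, takes the place of $(X,D)$. Use $\ell$ blocks of size at least
$\lfloor n/\ell\rfloor$, define $Z$ as before, and put
$F_j:=(Z,(Y_{I_h})_{h\ne j})$. Again $X^{(j)}$ is determined by $F_j$, and the
restrictions $Y_{I_j}$ are independent given $Z$. We repeat
Section~\ref{sec:removal} with constants depending on $\cP$ and $K$, with
$\eta\le\mu/(2\ell)$, and with the least positive value of $\cP$ in place of
$1/(2q)$ in the definition of $\delta$. Three steps need a new justification.

\paragraph{Lemma~\ref{lem:cover}.}
We need Theorem~\ref{thm:simplex} for variables $Y_j$ that are not uniform.
This follows by a standard blow-up (compare \cite[Lemma~2.3]{Cos26}).
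Approximate their laws by rational ones with the same supports, so that joint
probabilities change by a factor of at most $2$, and split the values into
equally likely copies. After halving $\gamma$, Theorem~\ref{thm:simplex} with
parameter $\eps/(2\ell)$ applies to the copies and gives events $\tilde E_j$.
Put a tuple $(y_h)_{h\ne j}$ into $E_j$ if at least a $1/\ell$ fraction of its
copies lie in $\tilde E_j$. Then $\Pr[E_j]\le\eps$. All copies of a point of
$\bigcap_jG_j$ are covered by the $\tilde E_j$, so the point lies in some
$E_j$.

\paragraph{Lemma~\ref{lem:center}.}
Let $L$ be the integer matrix that sends $w(Y)$ to $(w(X^{(j)}))_j$. If all
$\ell$ rows of $y\in\Gamma^n$ are $K$-balanced, then
$\|L(w(y)-n\cP)\|_\infty\le K\sqrt n$. Therefore $w(y)-n\cP$ is within
$O(\sqrt n)$ of $\ker L$. This kernel is spanned by integer vectors, so each of
its points is within $O(1)$ of an integer point of the kernel. Subtracting a
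suitable such point from $w(y)$ gives an integer vector $m$ with $Lm=Lw(y)$ and
$\|m-n\cP\|_\infty=O(\sqrt n)$. Its entries sum to $n$, and they are
non-negative for large $n$. Thus $A:=\{w(Y)=m\}$ satisfies
$\Pr[A]=\Omega(n^{-(k-1)/2})$, which replaces~\eqref{eq:lower}.

\paragraph{The bound~\eqref{eq:anti}.}
In the definition of $U$ use the threshold $n/(2q\ell)$. Let $\Gamma_a$ be the
set of columns in $\Gamma$ whose $j$-th entry is $a$. Given $F_j$, the subwords
of $Y$ on the sets $\{i\in I_j:Z_i=a\}$, $a\in\Sigma$, are independent, and the
$a$-th one has independent letters with law $\cP(\,\cdot\mid\Gamma_a)$. The
event $A$ prescribes the weight tuple of each subword. So on $U$,
Lemma~\ref{lem:mult}(b) gives
\[
  \Pr[A\mid F_j]=\prod_{a\in\Sigma}O\big(n^{-(|\Gamma_a|-1)/2}\big)
  =O\big(n^{-(k-q)/2}\big)\;.
\]
The bound~\eqref{eq:face} is unchanged. Hence
$\Pr[A]\le e^{-\Omega(n)}+O(\eta\,n^{-(k-1)/2})$, and we reach the same
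contradiction.\qed

\end{document}
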